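\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cl}{Claim}
\newtheorem{Lemma}{Lemma}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\M}{{\sf M}}
\newcommand{\spn}{\mathrm{sp}}

\title{A short proof of the augmentation theorem for matroid-based $(f,g)$-bounded $(\alpha,\beta)$-limited packings of rooted hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Hoppenot and Szigeti \cite{HS} on adding $\gamma$ edges to a hypergraph to obtain a matroid-based packing of rooted hypertrees with lower and upper bounds on the number of roots, both at each vertex and in total. The hyperedges and the numbers of roots are chosen greedily subject to a sparsity count. The trees are then grown one vertex at a time while the same count is maintained. Only elementary properties of the rank function of a matroid are used. In particular, neither the theorem of Katoh and Tanigawa \cite{KT} nor matroid intersection is needed. The proof covers the version for rooted hyperforests without change.
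\end{abstract}

\section{Introduction}

Nash-Williams \cite{NW} and Tutte \cite{Tu} showed that a condition on the partitions of the vertex set decides whether a graph contains $k$ edge-disjoint spanning trees. Frank, Kir\'aly and Kriesell \cite{FKK} proved the analogue for hypergraphs. Katoh and Tanigawa \cite{KT} put a matroid on the roots and replaced the spanning requirement by a more flexible one: the roots of the trees through any vertex have to form a basis. Durand de Gevigney, Nguyen and Szigeti \cite{DNS} derived this result from a directed version and an orientation theorem, and Fortier et al.\ \cite{FKLST} carried it over to hypergraphs.

Hoppenot and Szigeti \cite{HS} treated the problem in which the roots also have to be selected, with between $f(v)$ and $g(v)$ of them at each vertex $v$ and between $\alpha$ and $\beta$ in total. They solved it for graphs, for hypergraphs, and finally when $\gamma$ new edges may be added, see Theorems \ref{packing} and \ref{augmentation}. Their proof builds a matroid on the edges and roots by uncrossing partitions, interprets it through the results of \cite{KT}, and intersects it with a generalized partition matroid. Hypergraphs and augmentation then require a trimming theorem and a covering theorem for pairs of supermodular functions on partitions.

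The proof given here uses none of these tools. It rests on the single count \eqref{slack}, in which a root may be reserved at a vertex before its matroid element is chosen. We reserve the $f(v)$ compulsory roots, then take as many hyperedges as the count allows, and only then reserve further roots. This order takes care of $f$, $g$ and $\beta$, and exchanging a hyperedge for a root takes care of $\alpha$. The same count then guides the growth of the trees, and a hyperedge is trimmed at the moment it is used. Augmentation reduces to packing at once, since a new edge is just a trimmed copy of the hyperedge $V$.

Several ingredients come from earlier work. The count extends the sparsity condition of \cite{KT}, where unbalanced tight sets also appear. Growing a tree inside a minimal tight set is the method of Lov\'asz \cite{Lov}, which is applied to undirected spanning trees in \cite{HS}. Its matroid version in \cite{DNS} is the closest predecessor of Lemma \ref{edge} and the source of the statement on spans in Lemma \ref{uncross}. Claim \ref{count} follows the usual computation of the rank of a matroid induced by a submodular function \cite{Edm,book}, and Lemma \ref{root} is a tight-set argument of the kind used for Rado's theorem \cite{Rado}. Bisets were used to limit the number of roots in digraphs in \cite{HPS}. Everything we need is proved below.

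Section \ref{definitions} fixes the notation. Section \ref{triples} introduces the count and proves four lemmas about it. Section \ref{packings} derives the packing and augmentation theorems.

\section{Definitions}\label{definitions}

Throughout, $\bm{V}$ is a non-empty finite set. For $X\subseteq V$ and $x:V\to\mathbb{Z}_+$, put $\bm{\overline X}=V\setminus X$ and $\bm{x(X)}=\sum_{v\in X}x(v)$. Members of a partition are non-empty. A \textit{biset} is a pair $(X,Y)$ with $Y\subseteq X\subseteq V$, where we require $X\neq\emptyset$. Its \textit{outer set} is $X$ and its \textit{inner set} is $Y$. Inclusion, intersection and union of bisets are taken componentwise.

In a hypergraph $\bm{\cG}=(V,\cE)$, hyperedges have at least two vertices and may be repeated. For $\cF\subseteq\cE$, let $\bm{i_\cF(X)}$ count the hyperedges of $\cF$ contained in $X$. The function $i_\cF$ is supermodular, as one checks for each hyperedge separately. For a partition $\cP$ of $V$, let $\bm{e_\cF(\cP)}$ count the hyperedges of $\cF$ that meet at least two members of $\cP$. To \textit{trim} a hyperedge is to replace it by an edge joining two of its vertices.

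Let $\bm{S}$ be a finite family of subsets of $V$, repetitions allowed. We write $\bm{S_v}$ for the subfamily of the members containing $v$, and $\bm{S_Y}=\bigcup_{v\in Y}S_v$. Let $\M=(S,r)$ be a matroid on $S$ with rank function $\bm{r}$, and put $\bm{k}=r(S)$. The \textit{span} of $Q\subseteq S$ is $\bm{\spn(Q)}=\{s\in S:r(Q\cup\{s\})=r(Q)\}$. It has the same rank as $Q$, and it is monotone in $Q$.

A \textit{rooted forest} is a possibly empty forest with one distinguished vertex, the \textit{root}, in each component. An \textit{$\M$-based packing of rooted hyperforests} in $\cG$ is given by rooted forests $B_s$ $(s\in S)$ on subsets of $V$ such that
\begin{itemize}
\item all their edges are obtained by trimming distinct hyperedges of $\cG$,
\item the roots of $B_s$ belong to $s$ for every $s\in S$,
\item $\{s\in S:v\in V(B_s)\}$ is a basis of $\M$ for every $v\in V$.
\end{itemize}
Let $x(v)$ be the number of these forests that have $v$ as a root. The packing is \textit{$(f,g)$-bounded} if $f\le x\le g$, and \textit{$(\alpha,\beta)$-limited} if $\alpha\le x(V)\le\beta$.

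We regard a multiset of vertices as a family of singletons. For such an $S$, every non-empty $B_s$ is a tree, and the definition becomes that of an \textit{$\M$-based packing of rooted hypertrees}. Thus hypertrees and hyperforests are handled together.

\section{Results on sparse triples}\label{triples}

In this section $\cG$, $S$ and $\M$ are fixed. A \textit{triple} $(\cF,x,A)$ consists of a set $\cF\subseteq\cE$, a function $x:V\to\mathbb{Z}_+$ and sets $A_v\subseteq S$ $(v\in V)$. It describes a packing under construction: $A_v$ lists the forests that already contain $v$, there are $x(v)$ roots still to be placed at $v$, and the hyperedges of $\cF$ are still to be used. We put $\bm{A_X}=\bigcup_{v\in X}A_v$, and we write $A=\emptyset$ if every $A_v$ is empty.

The \textit{size} of the triple is $|\cF|+x(V)+\sum_{v\in V}|A_v|$. The \textit{slack} of a biset $(X,Y)$ is
\begin{equation}\label{slack}
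\bm{\sigma(X,Y)}=k(|X|-1)+r(A_X\cup S_Y)-i_\cF(X)-x(Y)-\sum_{v\in X}|A_v|.
\end{equation}
A biset of slack zero is \textit{tight}. The triple is \textit{sparse} if no biset has negative slack, and \textit{full} if it is sparse and has size $k|V|$.

\subsection{Tight bisets}

We begin with three immediate consequences of the definition.

\begin{cl}\label{basic}
Let $(\cF,x,A)$ be a sparse triple and $v\in V$.

(a) The biset $(\{v\},\emptyset)$ is tight and $A_v$ is independent.

(b) The size is at most $k|V|$. If the triple is full and $x(\overline Y)=0$, then $(V,Y)$ is tight and $r(A_V\cup S_Y)=k$.

(c) Inserting $s\in S\setminus A_v$ into $A_v$ lowers $\sigma(X,Y)$ by one if $v\in X$ and $s\in\spn(A_X\cup S_Y)$, and leaves it unchanged otherwise.
\end{cl}

\begin{proof}
For (a), we have $0\le\sigma(\{v\},\emptyset)=r(A_v)-|A_v|\le0$. For (b), if $x(\overline Y)=0$, as is the case for $Y=V$, then the size equals $k|V|-\sigma(V,Y)-(k-r(A_V\cup S_Y))$, and both subtracted terms are non-negative. Part (c) is read off from \eqref{slack}.
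\end{proof}

The next lemma is the only uncrossing argument of the paper.

\begin{Lemma}\label{uncross}
Let $(X,Y)$ and $(X',Y')$ be tight bisets of a sparse triple, with $X\cap X'\neq\emptyset$. Then their intersection and their union are tight, and
\[
\spn(A_X\cup S_Y)\cap\spn(A_{X'}\cup S_{Y'})\subseteq\spn(A_{X\cap X'}\cup S_{Y\cap Y'}).
\]
\end{Lemma}

\begin{proof}
Let $C$ and $C'$ be the two spans on the left. Since $r$ is submodular and monotone,
\[
r(C)+r(C')\ge r(C\cap C')+r(C\cup C')\ge r(A_{X\cap X'}\cup S_{Y\cap Y'})+r(A_{X\cup X'}\cup S_{Y\cup Y'}).
\]
As $i_\cF$ is supermodular and the remaining terms of \eqref{slack} are modular, we get
\[
0=\sigma(X,Y)+\sigma(X',Y')\ge\sigma(X\cap X',Y\cap Y')+\sigma(X\cup X',Y\cup Y')\ge0.
\]
So all these inequalities are equalities. Hence both bisets are tight, and the subset $A_{X\cap X'}\cup S_{Y\cap Y'}$ of $C\cap C'$ has the rank of $C\cap C'$ and therefore spans it.
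\end{proof}

\subsection{Finding a full triple}

We now choose the hyperedges of the packing and the number of roots at each vertex.

\begin{Lemma}\label{full}
Let $\alpha,\beta\in\mathbb{Z}_+$ and $f,g:V\to\mathbb{Z}_+$. Suppose that, for every $v\in V$, every $Z\subseteq V$ and every partition $\cP$ of $V$,
\begin{align}
f(v)&\le\min\{r(S_v),g(v)\},\label{condf}\\
\alpha&\le\min\Big\{\beta,\ \sum_{u\in V}\min\{r(S_u),g(u)\}\Big\},\label{conda}\\
\sum_{X\in\cP}\big(k-r(S_{X\cap Z})\big)&\le e_\cE(\cP)+\min\{\beta-f(Z),g(\overline Z)\}.\label{condp}
\end{align}
Then some full triple $(\cF,x,\emptyset)$ satisfies $f\le x\le g$ and $\alpha\le x(V)\le\beta$.
\end{Lemma}

\begin{proof}
All triples in this proof have $A=\emptyset$.

\begin{cl}\label{count}
Let $(\cF,x,\emptyset)$ be a sparse triple such that no hyperedge can be added to $\cF$ without destroying sparsity. Let $Z$ be the union of the inner sets of its tight bisets. Then
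\[
|\cF|+x(Z)+\min\{\beta-f(Z),g(\overline Z)\}\ge k|V|.
\]
\end{cl}

\begin{proof}
The outer sets of the maximal tight bisets are disjoint by Lemma \ref{uncross} and cover $V$ by Claim \ref{basic}(a). So they form a partition $\cP$, and the maximal tight bisets are $(X,X\cap Z)$ for $X\in\cP$. A hyperedge of $\cE\setminus\cF$ cannot be added, so it lies in the outer set of a tight biset, and hence in a member of $\cP$. Thus $e_\cF(\cP)=e_\cE(\cP)$, and tightness gives
\begin{align*}
|\cF|+x(Z)&=e_\cE(\cP)+\sum_{X\in\cP}\big(i_\cF(X)+x(X\cap Z)\big)\\
&=e_\cE(\cP)+k|V|-\sum_{X\in\cP}\big(k-r(S_{X\cap Z})\big).
\end{align*}
Now apply \eqref{condp}.
\end{proof}

Consider a triple with $x(u)\le r(S_u)$ for every $u\in V$. For a biset $(X,Y)$ and $v\in Y$, we have $x(Y\setminus\{v\})\le k(|X|-1)$, and so
\begin{equation}\label{lower}
\sigma(X,Y)\ge r(S_v)-x(v)-i_\cF(X).
\end{equation}

The triple $(\emptyset,f,\emptyset)$ is sparse: this is clear for bisets with $Y=\emptyset$, and follows from \eqref{condf} and \eqref{lower} for the others. Add hyperedges to it for as long as it stays sparse. By Claim \ref{count} with $x=f$, at least $k|V|-\beta$ hyperedges are added. Hence there are sparse triples $(\cF,x,\emptyset)$ with
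\begin{equation}\label{choice}
f\le x\le g\qquad\text{and}\qquad|\cF|\ge k|V|-\beta.
\end{equation}
Choose one with $x(V)$ maximum and, subject to this, with $|\cF|$ maximum. Let $Z$ be as in Claim \ref{count}. For $v\in\overline Z$, raising $x(v)$ by one preserves sparsity, so $x(v)=g(v)$. Claim \ref{count} now yields
\[
|\cF|+x(V)=|\cF|+x(Z)+g(\overline Z)\ge k|V|.
\]
By Claim \ref{basic}(b), the triple is full. By \eqref{choice}, $x(V)=k|V|-|\cF|\le\beta$.

Suppose that $x(V)<\alpha$. By \eqref{conda}, we then have $|\cF|>k|V|-\beta$, and $x(v)<\min\{r(S_v),g(v)\}$ for some vertex $v$. Since $(V,V)$ is tight by Claim \ref{basic}(b), Lemma \ref{uncross} provides a unique smallest tight biset $(X,Y)$ with $v\in Y$. Inequality \eqref{lower} applies, because $r(S_u)-x(u)=\sigma(\{u\},\{u\})\ge0$ for every $u$. It shows that $X$ contains a hyperedge $e\in\cF$.

Delete $e$ from $\cF$ and raise $x(v)$ by one. The slack of a biset $(X',Y')$ drops only if $v\in Y'$ and $e\not\subseteq X'$, and then by one. Such a biset does not contain $(X,Y)$, so it was not tight. The new triple is therefore sparse and satisfies \eqref{choice}, contrary to the maximality of $x(V)$.
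\end{proof}

\subsection{Growing the forests}

Two operations turn a full triple into a packing. The first one places a root.

\begin{Lemma}\label{root}
Let $(\cF,x,A)$ be a sparse triple and let $x(v)>0$. Then there is $s\in S_v\setminus A_v$ such that lowering $x(v)$ by one and inserting $s$ into $A_v$ gives a sparse triple.
\end{Lemma}

\begin{proof}
By Claim \ref{basic}(a) and Lemma \ref{uncross}, there is a unique largest tight biset $(X,Y)$ with $v\in X\setminus Y$. We have
\[
0\le\sigma(X,Y\cup\{v\})-\sigma(X,Y)=r(A_X\cup S_Y\cup S_v)-r(A_X\cup S_Y)-x(v),
\]
so some $s\in S_v$ lies outside $\spn(A_X\cup S_Y)$. In particular, $s\notin A_v$. Perform the operation with this $s$. By Claim \ref{basic}(c), the slack of $(X',Y')$ drops only if $v\in X'\setminus Y'$ and $s\in\spn(A_{X'}\cup S_{Y'})$, and then by one. Such a biset is not contained in $(X,Y)$, so it was not tight.
\end{proof}

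The second operation extends a forest by one edge.

\begin{Lemma}\label{edge}
Let $(\cF,0,A)$ be a full triple with $\cF\neq\emptyset$. Then there are $e\in\cF$, $u,v\in e$ and $s\in A_u\setminus A_v$ such that deleting $e$ from $\cF$ and inserting $s$ into $A_v$ gives a sparse triple.
\end{Lemma}

\begin{proof}
When $x=0$, we have $\sigma(X,Y)\ge\sigma(X,\emptyset)$, so sparsity depends only on the numbers $\bm{\sigma(X)}=\sigma(X,\emptyset)$. Call a non-empty set $X$ \textit{unbalanced} if $\sigma(X)=0$ and $r(A_w)<r(A_X)$ for some $w\in X$. By Claim \ref{basic}(b), $\sigma(V)=0$ and $r(A_V)=k$. Since $\sum_{w\in V}|A_w|=k|V|-|\cF|<k|V|$, the set $V$ is unbalanced.

Let $X$ be a minimal unbalanced set, and take $w\in X$ with $r(A_w)<r(A_X)$. Put
\[
W=\{v\in X:A_v\subseteq\spn(A_w)\}\qquad\text{and}\qquad U=X\setminus W.
\]
Then $w\in W$ and $r(A_W)=r(A_w)<r(A_X)$, so $U\neq\emptyset$. Expanding $\sigma(U)+\sigma(W)\ge0=\sigma(X)$ gives
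\[
i_\cF(X)-i_\cF(U)-i_\cF(W)\ge\big(k-r(A_U)\big)+\big(r(A_X)-r(A_W)\big)>0.
\]
Hence some $e\in\cF$ with $e\subseteq X$ contains a vertex $u\in U$ and a vertex $v\in W$. Choose $s\in A_u\setminus\spn(A_w)$. As $v\in W$, we have $s\notin\spn(A_v)$.

Suppose that deleting $e$ and inserting $s$ into $A_v$ makes some $\sigma(X')$ negative. By Claim \ref{basic}(c), before the operation we had
\[
\sigma(X')=0,\qquad v\in X',\qquad s\in\spn(A_{X'}),\qquad e\not\subseteq X'.
\]
Since $v\in X\cap X'$ and $s\in A_X$, Lemma \ref{uncross} gives $\sigma(X\cap X')=0$ and $s\in\spn(A_{X\cap X'})$. Together with $s\notin\spn(A_v)$, this implies $r(A_v)<r(A_{X\cap X'})$, so $X\cap X'$ is unbalanced. But $e$ lies in $X$ and not in $X'$, so $X\cap X'$ is a proper subset of $X$, a contradiction.
\end{proof}

\section{Results on packings}\label{packings}

It remains to put the lemmas together. We treat packing first and augmentation afterwards.

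\subsection{Matroid-based $(f,g)$-bounded $(\alpha,\beta)$-limited packing}

For hypertrees, the following is \cite[Theorem 12]{HS}, with its two partition conditions merged into \eqref{condp} by means of identity \eqref{merge} below.

\begin{thm}[Hoppenot, Szigeti \cite{HS}]\label{packing}
Consider a hypergraph $\cG=(V,\cE)$, a multiset $S$ of vertices (resp.\ a family $S$ of subsets of $V$), a matroid $\M=(S,r)$ of rank $k$, integers $\alpha,\beta\in\mathbb{Z}_+$ and functions $f,g:V\to\mathbb{Z}_+$. Then $\cG$ has an $\M$-based $(f,g)$-bounded $(\alpha,\beta)$-limited packing of rooted hypertrees (resp.\ hyperforests) if and only if \eqref{condf}, \eqref{conda} and \eqref{condp} hold.
\end{thm}

\begin{proof}
For the {\bf necessity}, take such a packing $B_s$ $(s\in S)$, and let $x(v)$ be the number of forests that have $v$ as a root. These forests are indexed by an independent subset of $S_v$. So $f(v)\le x(v)\le\min\{r(S_v),g(v)\}$, which together with $\alpha\le x(V)\le\beta$ gives \eqref{condf} and \eqref{conda}.

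Direct each component of each forest away from its root, and let $\varrho(X)$ be the number of arcs entering $X$. Let $Z\subseteq V$, let $\cP$ be a partition of $V$, and let $w\in X\in\cP$. Each of the $k$ forests containing $w$ has a directed path from a root to $w$. At most $\varrho(X)$ of these paths start outside $X$, and at most $x(X\setminus Z)$ start in $X\setminus Z$. The others are indexed by an independent subset of $S_{X\cap Z}$. Hence
\[
k-r(S_{X\cap Z})\le\varrho(X)+x(X\setminus Z).
\]
Summing over $X\in\cP$ gives \eqref{condp}, because $\sum_{X\in\cP}\varrho(X)\le e_\cE(\cP)$ and $x(\overline Z)\le\min\{\beta-f(Z),g(\overline Z)\}$.
\medskip

For the {\bf sufficiency}, start with the full triple $(\cF_0,x_0,\emptyset)$ given by Lemma \ref{full} and with empty forests $B_s$ $(s\in S)$. We modify the triple and the forests, maintaining $V(B_s)=\{v\in V:s\in A_v\}$.

While $x(v)>0$ for some $v$, apply Lemma \ref{root} and add $v$ to $B_s$ as a new isolated root. This is allowed since $s\in S_v\setminus A_v$. Afterwards, while $\cF\neq\emptyset$, apply Lemma \ref{edge}, trim $e$ to $uv$, and add $v$ and $uv$ to $B_s$. Since $s\in A_u\setminus A_v$, this attaches a new leaf, so $B_s$ remains a rooted forest. Both operations preserve sparsity and size, so the triple stays full. No hyperedge is used twice.

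At the end $\cF=\emptyset$ and $x=0$, so $\sum_{v\in V}|A_v|=k|V|$. By Claim \ref{basic}(a), every $A_v$ is then a basis. The forests thus give an $\M$-based packing with exactly $x_0(v)$ roots at each vertex $v$. By the choice of $x_0$, it is $(f,g)$-bounded and $(\alpha,\beta)$-limited.
\end{proof}

For graphs, Theorem \ref{packing} gives \cite[Theorem 10]{HS}, and with $\alpha=\beta$ it gives \cite[Theorem 9]{HS}. If $S$ is a multiset of vertices, $f(v)=g(v)=|S_v|$ and $\alpha=\beta=|S|$, then \eqref{condp} is strongest for $Z=V$. In this case we recover the packing theorem of \cite{KT} and, for the free matroid, those of \cite{NW,Tu,FKK}.

\subsection{Augmentation for matroid-based $(f,g)$-bounded $(\alpha,\beta)$-limited packing}

We finish with the main theorem, whose two versions are \cite[Theorems 14 and 15]{HS}. We allow at most $\gamma$ new edges so that the statement also makes sense for $|V|=1$. For $|V|\ge2$ this is the same as asking for exactly $\gamma$, since surplus edges need not be used.

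\begin{thm}[Hoppenot, Szigeti \cite{HS}]\label{augmentation}
Let $\cG,S,\M,k,\alpha,\beta,f,g$ be as in Theorem \ref{packing}, and let $\gamma\in\mathbb{Z}_+$. An $\M$-based $(f,g)$-bounded $(\alpha,\beta)$-limited packing of rooted hypertrees (resp.\ hyperforests) can be obtained by adding at most $\gamma$ edges to $\cG$ if and only if \eqref{condf} and \eqref{conda} hold and, for every $Z\subseteq V$ and every partition $\cP$ of $V$,
\begin{align}
\min\{\beta-f(Z),g(\overline Z)\}&\ge k-r(S_Z),\label{augV}\\
g(V)+\gamma+e_\cE(\cP)&\ge\sum_{X\in\cP}\max_{Y\subseteq X}\big(k-r(S_Y)+g(Y)\big),\label{augg}\\
\beta+\gamma+e_\cE(\cP)&\ge\sum_{X\in\cP}\max_{Y\subseteq X}\big(k-r(S_Y)+f(Y)\big).\label{augf}
\end{align}
\end{thm}

\begin{proof}
Obtain $\cG'=(V,\cE')$ from $\cG$ by adding $\gamma$ copies of the hyperedge $V$ (none if $|V|=1$). A copy of $V$ can be trimmed to any edge. So the augmentation exists if and only if $\cG'$ has the required packing. By Theorem \ref{packing}, it suffices to show that \eqref{condp} for $\cE'$ is equivalent to \eqref{augV}--\eqref{augf}.

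Choosing a subset of each member of $\cP$ amounts to choosing one subset of $V$. Hence, for $h\in\{f,g\}$,
\begin{equation}\label{merge}
\sum_{X\in\cP}\max_{Y\subseteq X}\big(k-r(S_Y)+h(Y)\big)=\max_{Z\subseteq V}\Big(h(Z)+\sum_{X\in\cP}\big(k-r(S_{X\cap Z})\big)\Big).
\end{equation}
Thus \eqref{augg} and \eqref{augf} together say that \eqref{condp} holds with $e_\cE(\cP)+\gamma$ in place of $e_\cE(\cP)$. For $\cP\neq\{V\}$, this is exactly \eqref{condp} for $\cE'$, as $e_{\cE'}(\cP)=e_\cE(\cP)+\gamma$. For $\cP=\{V\}$, condition \eqref{condp} for $\cE'$ is \eqref{augV}, and it implies \eqref{augg} and \eqref{augf} for this partition because $\gamma\ge0$.
\end{proof}

\end{document}
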